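\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\alg}{\ensuremath{\mathcal{A}}\xspace}
\newcommand{\Run}{\textnormal{\textsc{Run}}}
\newcommand{\Thin}{\textnormal{\textsc{Thin}}\xspace}
\newcommand{\SN}{\textnormal{\textsc{StackNeighbors}}\xspace}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Space-Time Trade-off for Stack-Based Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm with read-only input can save memory by forgetting parts of its stack and recomputing them later. Barba, Korman, Langerman, Sadakane and Silveira proved that in this way every stack algorithm can be run in $O(n^{1+1/\log p})$ time with $O(p\log_p n)$ variables, for every $2\le p\le n$. Their proof maintains a hierarchy of blocks in three storage formats.

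We give a short proof of the same theorem that uses one array and one rule. Each stack item has a rank, the position of the highest base-$p$ digit in which its index differs from that of the item below it. When the array is full, we drop every item that has two items of larger rank after it. Both bounds follow from one inequality about neighbors in the array. The same inequality yields the trade-off for green stack algorithms in sublogarithmic workspaces.
\end{abstract}

\section{Introduction}

Many linear-time algorithms scan their input once and keep almost all of their data in a stack. If the input is read-only and writable memory is scarce, the stack may not fit. It can, however, be recomputed: if we saved the state of the algorithm when some item was pushed, we can restart from there and recover the items above it. The difficulty is to choose the saved states so that they are few and the restarts are cheap.

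Barba \emph{et al.}~\cite{BKLSS} solved this problem with the \emph{compressed stack}. Their main result~\cite[Theorem~2]{BKLSS} is that $O(p\log_p n)$ variables and $O(n^{1+1/\log p})$ time suffice for every stack algorithm and every $2\le p\le n$. In this paper we give a simpler, self-contained proof, with the same bounds over the whole range of $p$.

\textbf{Thinned stacks.}
We keep a subsequence of the stack in an ordinary array, which all restarts share. When the array fills up, one scan deletes a constant fraction of it. Correctness does not depend on which of the inner entries are deleted. For efficiency, we give each item a \emph{weight}, determined by the original run of the algorithm alone. We show that the restart caused by popping an item is short unless the item is heavy, and that heavy items are rare.

\textbf{Consequences.}
The other general trade-offs of~\cite{BKLSS} follow with little extra work (Table~\ref{tab}). Two of them were proved there for \emph{green} algorithms, which come with a procedure for locating stack items. One of these two does not need that hypothesis. The reductions in~\cite{BKLSS} from geometric problems to stack algorithms (convex hulls of simple polygons, triangulations of monotone polygons, visibility profiles) are unaffected, and we do not repeat them.

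\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
Space & Time & Algorithms & Here & In~\cite{BKLSS}\\ \hline
$O(p\log_p n)$, \ $2\le p\le n$ & $O(n^{1+1/\log p})$ & all & Th.~\ref{thm:main} & Th.~1, 2\\
$O(s)$, \ $s\in O(\log n)$ & $O(n^2\log n/2^s+n\log^2 n)$ & green & Th.~\ref{thm:green} & Th.~3\\
$O(n^{\frac{1}{(1+a)\log\log n}}\log\log n)$, \ $0<a<1$ & $O(n\log^{1+a}n)$ & all & Cor.~\ref{cor} & Th.~4\\ \hline
\end{tabular}
\caption{The bounds proved in this paper. Logarithms without a subscript are binary.}
\label{tab}
\end{table}

\textbf{Paper organization.}
Section~\ref{sec:prelim} fixes the model and discusses earlier work. Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:green} derives the two remaining trade-offs.

\section{Preliminaries and related work}\label{sec:prelim}

\subsection{Model of computation}

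We work in the model of~\cite{BKLSS}. The input is read-only and the output is write-only. Space is measured in variables, including those on the recursion stack. A variable holds an input value, a pointer or an integer of $O(\log n)$ bits, and arithmetic takes constant time. In Section~\ref{sec:main} we only copy input pointers and move them forward, so random access to the input is not needed.

\subsection{Previous work}

Recomputing a stack from saved states goes back at least to the small-space simulations of deterministic pushdown automata by Cook~\cite{Cook}, Mehlhorn~\cite{Mehlhorn}, and von Braunm\"uhl, Cook, Mehlhorn and Verbeek~\cite{BCMV}. The last of these obtains a time-space product of $O(n^{1+\varepsilon})$ with random access to the input. Verbeek~\cite{Verbeek} proved lower bounds for the associated pebble game. The problem of stepping backwards through a computation has been studied as linear recursion~\cite{SS}, as checkpointing~\cite{Griewank,WMI}, and as list traversal~\cite{MP}.

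For stack algorithms, the only proof of the trade-off that we know is the original one. Baffier, Diez and Korman~\cite{BDK} implemented its data structure, and Banyassady, Korman and Mulzer~\cite{BKM} survey the result.

\subsection{Comparison with existing techniques}

We take four ideas from Barba \emph{et al.}: nested blocks of the input, restarting from a saved context, keeping detail for two blocks at each scale, and paying for one restart per block. Our deletion rule resembles that of Wang, Moin and Iaccarino~\cite{WMI} for reversing a computation, where a checkpoint becomes dispensable once \emph{one} later checkpoint has a higher level. Our ranks resemble the node powers of Munro and Wild~\cite{MW}. Our contribution is to replace the block hierarchy by a rule on ranks, and its analysis by Lemma~\ref{lem:gap}. This removes the following parts of the original proof.

\begin{description}
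\item[Maintenance of the hierarchy.] The compressed stack stores blocks explicitly, partially compressed or compressed. It tracks two distinguished blocks on each level and passes pushes and pops through the levels, with cases for the blocks that become empty. Here a push appends to an array, and a pop removes the last entry and makes one recursive call.
\item[Auxiliary stacks.] In~\cite{BKLSS} each reconstruction has its own compressed stack, and one must show that nested reconstructions fit into space left unused by their callers. Here there is one array of fixed capacity.
\item[Special cases.] We need no second structure for reading the top $k>1$ items, and no divisibility assumption on $n$ and $p$.
\end{description}

\subsection{Stack algorithms}

A \emph{stack algorithm} \alg is deterministic. Its memory consists of a stack and $O(1)$ further variables, called the \emph{context}. It works in rounds $1,\dots,n$. In round $t$ it reads the input value $a_t$, pops as long as some condition holds, and then, if a second condition holds, pushes one item of size $O(1)$. Each step takes constant time and depends only on $a_t$, the context and the top $k$ items, where $k$ is a constant. A step may change the context and write output.

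In~\cite{BKLSS} the stack starts with $O(1)$ items and is reported at the end. We treat the initial pushes as rounds, and the report as a last round that pops and outputs everything and pushes nothing. This changes $n$ by an additive constant.

We call the item pushed in round $x$ simply $x$, and we place a sentinel $0$, which is never popped, at the bottom of the stack. For an item $x>0$, let its \emph{parent} $\pi(x)$ be the item directly below it, and let $e(x)$ be the round in which it is popped. Thus $\pi(x)<x<e(x)\le n$. Whenever $x$ is on top, the stack consists of the \emph{ancestors} $0,\dots,\pi(\pi(x)),\pi(x),x$ of $x$. These notions always refer to the original run of \alg on the given input.

\section{Thinned stack technique}\label{sec:main}

We first explain how to run \alg when part of its stack is missing. We then choose the part to forget, and finally bound the space and the time.

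\subsection{Reconstruction}

The \emph{snapshot} of an item $x$ consists of the index $x$ together with the context, the input pointer and the top $k$ items at the end of round $x$. The snapshot of $0$ is the initial state. The \emph{record} of $x$ is its snapshot together with the index $\pi(x)$. It occupies $O(1)$ variables.

We keep records in a global array $L$, in increasing order of index, and we identify a record with its item. Initially $L=(0)$. The simulation is the call $\Run(n)$ of Algorithm~\ref{alg:run}. In every call, \alg reads its top $k$ items from the last record of $L$. Only the outermost call writes output. For now, \Thin may be any procedure that deletes records other than the first and the last.

\begin{algorithm}[ht]
\caption{$\Run(y)$}\label{alg:run}
\begin{algorithmic}[1]
\STATE let $b$ be the last record of $L$; copy its context and input pointer into local variables
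\FOR{$t=b+1,\dots,y$}
  \WHILE{\alg decides to pop in round $t$}
    \STATE remove the last record $u$ from $L$ and call $\Run(\pi(u))$
  \ENDWHILE
  \IF{\alg decides to push in round $t$}
    \STATE append the record of $t$ to $L$; if $L$ is now full, call \Thin
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:run}
Let $y$ be an item. Suppose that $L$ consists of ancestors of $y$, begins with $0$ and ends with $b$. Then $\Run(y)$ reproduces rounds $b+1,\dots,y$ of \alg. Afterwards $L$ consists of ancestors of $y$, begins with $0$ and ends with $y$. Likewise, $\Run(n)$ with $L=(0)$ reproduces all rounds of \alg.
\end{lemma}

\begin{proof}
We use induction on the argument $y$ of the call, including $y=n$. We claim that whenever \alg is consulted, the local context is that of the original run, and $L$ is a subsequence of the original stack containing its bottom and its top. Then \alg takes the same step as in the original run.

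The claim holds at the start, because at the end of round $b$ the stack consists of the ancestors of $b$. Pushes and \Thin preserve it. After $u$ is removed, $L$ consists of ancestors of $\pi(u)<y$. By induction, the call $\Run(\pi(u))$ makes $\pi(u)$ the last record, and it leaves the caller's local variables alone. This restores the claim. Finally, if $y$ is an item, it is on top at the end of round $y$.
\end{proof}

\subsection{Thinning}

Fix an integer $p$ with $2\le p\le n$. For $r\ge0$, an \emph{$r$-block} is an interval of integers of the form $[ip^r,(i+1)p^r)$. Let $d(x,y)$ be the least $r$ such that $x$ and $y$ lie in the same $r$-block. Since blocks are nested intervals,
\begin{equation}\label{eq:max}
d(x,z)=\max\{d(x,y),\,d(y,z)\}\qquad\text{whenever } x\le y\le z .
\end{equation}
Let $h=d(0,n)=\lfloor\log_p n\rfloor+1$. The \emph{rank} of an item $x>0$ is
\[
\rank(x)=d(\pi(x),x)\in\{1,\dots,h\},
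\]
and $\rank(0)=\infty$. When we append a record we compute its rank, by dividing $\pi(x)$ and $x$ by $p$ until they agree, and store it in the record. This takes $O(\rank(x))$ time. The array $L$ has capacity $4ph$, and it is thinned as follows.

\begin{quote}
\Thin: scan $L$ from the last record to the first. Delete a record if at least two of the records kept so far have strictly larger rank.
\end{quote}

This takes $O(|L|)$ time: we remember the two largest ranks kept so far, with multiplicity, and close the holes afterwards. The first and last records are never deleted. Here is an example of the rule with $p=10$.
\begin{center}
\begin{tabular}{l|cccccccccc}
item & 0 & 112 & 115 & 131 & 204 & 207 & 250 & 253 & 316 & 318\\
rank & $\infty$ & 3 & 1 & 2 & 3 & 1 & 2 & 1 & 3 & 1\\
kept & yes & yes & no & no & yes & no & yes & yes & yes & yes
\end{tabular}
\end{center}

\subsection{Space and time}

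For the analysis only, define the \emph{weight} of an item $u>0$ as
\[
w(u)=\min\{\rank(u),\ d(u,e(u))\}\ \ge 1 .
\]
Thus $w(u)>r$ means that the parent of $u$ lies before the $r$-block of $u$, and that $u$ is popped after this block. The next lemma is the key step. It says that the restart caused by popping $u$ stays inside one $(w(u)-1)$-block.

\begin{lemma}\label{lem:gap}
At all times, any two consecutive records $b<u$ of $L$ satisfy $d(b,\pi(u))<w(u)$.
\end{lemma}

\begin{proof}
When $u$ is appended we have $b=\pi(u)$, and the left side is $0$. Removing the last record creates no new pair. It remains to consider the moment when \Thin deletes a record $x$ whose neighbors are $b<x<u$.

Two kept records after $x$ have rank larger than $\rank(x)$. Hence $\rank(u)>\rank(x)$, since otherwise both would come after $u$, and $u$ would have been deleted. At least one of the two, say $v$, comes after $u$. Then $u\le\pi(v)<v<e(u)$, so $d(u,e(u))\ge\rank(v)>\rank(x)$. Together these give $\rank(x)<w(u)$. By~\eqref{eq:max},
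\begin{equation}\label{eq:three}
d(b,\pi(u))=\max\{d(b,\pi(x)),\ \rank(x),\ d(x,\pi(u))\}.
\end{equation}
The lemma held before the deletion, so the first term is less than $w(x)\le\rank(x)$ and the third is less than $w(u)$. Thus all three are less than $w(u)$.
\end{proof}

\begin{lemma}\label{lem:space}
After \Thin, the array has at most $2p$ records of each rank $r\in\{1,\dots,h\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap} and~\eqref{eq:max}, consecutive records $b<u$ satisfy $d(b,u)=\rank(u)$. The first record of rank $r$ is followed by at most one record of larger rank, so from there on the $r$-block changes at most once. Hence the records of rank $r$ lie in two $r$-blocks, which consist of $2p$ $(r-1)$-blocks. Each of these records is the first record of $L$ in its $(r-1)$-block.
\end{proof}

\begin{lemma}\label{lem:rare}
Every $r$-block contains at most one item of weight greater than $r$.
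\end{lemma}

\begin{proof}
Let $u<v$ be items of the same $r$-block, with $w(u)>r$. Then $e(u)$ lies beyond the block, so $u$ is in the stack when $v$ is pushed. Hence $u\le\pi(v)<v$, and $w(v)\le\rank(v)\le r$.
\end{proof}

\begin{theorem}[Barba \emph{et al.}~\cite{BKLSS}]\label{thm:main}
For every stack algorithm \alg and every $2\le p\le n$, the output of \alg can be produced in $O(n^{1+1/\log p})$ time with $O(p\log_p n)$ variables.
\end{theorem}

\begin{proof}
The output of $\Run(n)$ is correct by Lemma~\ref{lem:run}. By Lemma~\ref{lem:space}, \Thin leaves at most $2ph+1$ of the $4ph$ records. So $L$ never overflows, and we can pay for \Thin by charging $O(1)$ to each append.

Define the \emph{level} of a call $\Run(y)$ that starts from $b$ as $\ell=d(b,y)$. A call of level $0$ returns at once, and we count it as part of the pop that made it. Consider a call of level $\ell\ge1$. Since $b$ is in the original stack throughout rounds $b+1,\dots,y$, every item $u$ pushed or popped in these rounds satisfies $b\le\pi(u)<u\le y$, and so $\rank(u)\le\ell$. Apart from nested calls, the call therefore takes time at most $c\ell(y-b)$, for a constant $c$. By Lemma~\ref{lem:gap}, the nested call made on popping $u$ has level less than $w(u)\le\ell$.

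Levels thus decrease along the recursion, whose depth is at most $h+1$. Each call has $O(1)$ local variables, so the total space is $O(ph)=O(p\log_p n)$.

Let $T_\ell$ be the largest cost of a call of level $\ell$, including nested calls. Its rounds lie in one $\ell$-block. It makes a nested call of level $r$ only on popping an item of weight greater than $r$, which by Lemma~\ref{lem:rare} happens at most $p^{\ell-r}$ times. Hence
\[
T_\ell\ \le\ c\ell p^\ell+\sum_{r=1}^{\ell-1}p^{\ell-r}\,T_r .
\]
Since $\ell+\sum_{r=1}^{\ell-1}(2^r-1)=2^\ell-1$, induction gives $T_\ell\le c(2^\ell-1)p^\ell$.

The outermost call has level $h$ and $n$ rounds. For $r<h$ we have $p^r\le n$, so these rounds meet at most $2n/p^r$ $r$-blocks. By the same count, the total time is at most
\[
chn+\sum_{r=1}^{h-1}\frac{2n}{p^r}\,T_r\ \le\ 2cn\,2^h\ \le\ 4cn\,2^{\log_p n}\ =\ 4c\,n^{1+1/\log p}. \qedhere
\]
\end{proof}

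In particular, $p=\lceil\sqrt n\,\rceil$ gives linear time with $O(\sqrt n)$ variables, which is~\cite[Theorem~1]{BKLSS}.

\section{Green stack algorithms}\label{sec:green}

Following~\cite{BKLSS}, we call \alg \emph{green} if it comes with the following procedure \SN. Its arguments are a round $t$ (which need not pop anything), the snapshots of two items $b<z$ that are in the stack when round $t$ begins, and an index $q\in[b,z]$. Among the stack items in $[b,z]$ that survive round $t$, it finds the last one with index at most $q$ and the first one with index greater than $q$, and returns their snapshots. As in~\cite{BKLSS}, we assume that this takes $O(m\log m)$ time and $O(1)$ variables, where $m=z-b+1$.

\subsection{For $O(\log n)$-workspaces}

Given $s\ge1$, take $p=2$ and $g=\max\{0,h-s\}$. Each record now also holds the snapshot of its parent. We make two changes to Algorithm~\ref{alg:run}.

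\textbf{Reconstruction.}
After removing $u$, let $z=\pi(u)$. Instead of calling $\Run(z)$, repeat the following step while the last record $b$ of $L$ differs from $z$. Let $r=d(b,z)$. If $r>g$, let $q$ be the last index in the $(r-1)$-block of $b$; otherwise let $q=z-1$. Call \SN with round $u$, items $b$ and $z$, and index $q$. All ancestors of $z$ survive round $u$, so we obtain two consecutive ancestors $\pi(v)\le q<v$ of $z$. Append the record of $v$.

\textbf{Thinning.}
After every push and every completed reconstruction, delete all records of rank at most $g$ other than the last record of $L$, and then call \Thin.

\begin{theorem}[Barba \emph{et al.}~\cite{BKLSS}]\label{thm:green}
For every green stack algorithm \alg and every $s\in O(\log n)$, the output of \alg can be produced in $O(n^2\log n/2^s+n\log^2n)$ time with $O(s)$ variables.
\end{theorem}

\begin{proof}
A reconstruction step with $r\le g$ appends $z$ and is the last one. In a step with $r>g$, the items $b$ and $\pi(v)$ lie in the first half of an $r$-block, while $v$ and $z$ lie in its second half. So $r$ decreases from step to step, and $z$ becomes the last record after at most $s+1$ steps. Thus \alg always sees its true top items, and the output is correct.

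We claim that Lemma~\ref{lem:gap} holds in the form
\begin{equation}\label{eq:green}
d(b,\pi(u))<\max\{w(u),\,g+1\}\qquad\text{for consecutive records } b<u.
\end{equation}
Pushes and pops preserve this as before. A deleted record $x$ has either $\rank(x)\le g$ or, by the argument of Lemma~\ref{lem:gap}, $\rank(x)<w(u)$. So~\eqref{eq:three} shows that deletions preserve~\eqref{eq:green}. A reconstruction step with $r\le g$ has $d(b,\pi(v))\le g$. In a step with $r>g$, inequality~\eqref{eq:green} for the popped item $u$ gives $r<w(u)\le\rank(u)$. Since $v\le\pi(u)<u<e(v)$, it follows that $d(v,e(v))>r$. Hence $w(v)=\rank(v)=r>d(b,\pi(v))$, which proves the claim.

By~\eqref{eq:green}, consecutive records satisfy $\rank(u)\le d(b,u)\le\max\{\rank(u),g\}$. The proof of Lemma~\ref{lem:space} therefore applies to every rank above $g$. So $L$ has at most $4s+2$ records after thinning, and $O(s)$ records at all times. All thinning takes $O(ns)$ time.

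A reconstruction whose first step has $d(b,z)=r$ takes $O(2^r\log n)$ time, by summing a geometric series. Those with $r\le g$ take $O(n2^g\log n)$ time in total, and $2^g=O(1+n/2^s)$. Every other one has $g<r<w(u)\le h$. By Lemma~\ref{lem:rare}, each such value of $r$ occurs at most $2n/2^r$ times and contributes $O(n\log n)$. The total time is $O(n^2\log n/2^s+sn\log n)$.
\end{proof}

For $s\in o(\log n)$ the first term dominates, and the time is $O(n^2\log n/2^s)$.

\subsection{For larger workspaces}

Barba \emph{et al.}~\cite[Theorem~4]{BKLSS} obtain the next bound for green algorithms by combining their two data structures. It holds for all stack algorithms, as a special case of the main theorem.

\begin{corollary}\label{cor}
For every stack algorithm \alg and every constant $0<a<1$, the output of \alg can be produced in $O(n\log^{1+a}n)$ time with $O(n^{\frac1{(1+a)\log\log n}}\log\log n)$ variables.
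\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $p=\lceil n^{1/((1+a)\log\log n)}\rceil$. Then $\log_p n\le(1+a)\log\log n$, and so $n^{1/\log p}=2^{\log_p n}\le\log^{1+a}n$.
\end{proof}

\section{Conclusions}

The trade-off for stack algorithms can be obtained with one array, thinned by deleting each record that is followed by two records of larger rank. The analysis is short because ranks and weights belong to the original run. They do not change when an item is forgotten and recomputed, so one invariant covers all nested restarts. It would be interesting to find a similar rule for deques or trees, the extensions proposed in~\cite{BKLSS,BKM}.

\begin{thebibliography}{99}

\bibitem{BDK}
J.-F. Baffier, Y. Diez, and M. Korman.
Experimental study of compressed stack algorithms in limited memory environments.
arXiv:1706.04708, 2017.

\bibitem{BKM}
B. Banyassady, M. Korman, and W. Mulzer.
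Geometric algorithms with limited workspace: a survey.
arXiv:1806.05868, 2018.

\bibitem{BKLSS}
L. Barba, M. Korman, S. Langerman, K. Sadakane, and R.~I. Silveira.
Space-time trade-offs for stack-based algorithms.
\emph{Algorithmica}, 72(4):1097--1129, 2015. Theorem numbers refer to arXiv:1208.3663.

\bibitem{BCMV}
B. von Braunm\"uhl, S. Cook, K. Mehlhorn, and R. Verbeek.
The recognition of deterministic CFLs in small time and space.
\emph{Information and Control}, 56(1--2):34--51, 1983.

\bibitem{Cook}
S.~A. Cook.
Deterministic CFL's are accepted simultaneously in polynomial time and log squared space.
In \emph{Proc. 11th STOC}, 1979.

\bibitem{Griewank}
A. Griewank.
Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation.
\emph{Optimization Methods and Software}, 1(1):35--54, 1992.

\bibitem{MP}
Y. Matias and E. Porat.
Efficient pebbling for list traversal synopses.
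In \emph{Proc. 30th ICALP}, 2003. arXiv:cs/0306104.

\bibitem{Mehlhorn}
K. Mehlhorn.
Pebbling mountain ranges and its application to DCFL-recognition.
In \emph{Proc. 7th ICALP}, 1980.

\bibitem{MW}
J.~I. Munro and S. Wild.
Nearly-optimal mergesorts: fast, practical sorting methods that optimally adapt to existing runs.
In \emph{Proc. 26th ESA}, 2018.

\bibitem{SS}
S. Swamy and J.~E. Savage.
Space-time tradeoffs for linear recursion.
\emph{Mathematical Systems Theory}, 16:9--27, 1983.

\bibitem{Verbeek}
R. Verbeek.
Time-space trade-offs for general recursion.
In \emph{Proc. 22nd FOCS}, 1981.

\bibitem{WMI}
Q. Wang, P. Moin, and G. Iaccarino.
Minimal repetition dynamic checkpointing algorithm for unsteady adjoint calculation.
\emph{SIAM Journal on Scientific Computing}, 31(4):2549--2567, 2009.

\end{thebibliography}

\end{document}
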